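\documentclass[11pt,aps,amssymb,nofootinbib,amsmath]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\def\eq#1{{(\ref{#1})}}
\def\sect#1{{Sec.~\ref{#1}}}
\def\b#1{\mathbf{#1}}
\newcommand{\as}{\alpha_s}
\newcommand{\bas}{\bar\alpha_s}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zb}{\bar z}
\begin{document}

\title{Saturation of the gluon multiplicity in coherent diffraction of onium on a heavy nucleus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study gluon production in coherent diffraction of an onium on a heavy nucleus, at any rapidity between the edge of the gap and the onium, in the leading logarithmic approximation at large $N_c$. We prove that the yield per unit area, per unit rapidity and per octave of transverse momentum never exceeds $C\bas S\ln(1/S)$. Here $C$ is a pure number and $S$ is the elastic $S$-matrix, at the full energy, of a dipole of half the onium size. The yield is therefore bounded uniformly in energy, gap size, gluon momentum and nuclear thickness. At high energy it factorizes into a function of the gluon variables and the slope of a universal traveling wave. In deep inelastic scattering it tends to a constant independent of the photon virtuality. We also determine the soft end of the spectrum, where the yield per unit $\ln k^2$ is at most $\bas/e$.
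\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intr}

In coherent diffraction a nucleus stays intact and is separated from the produced particles by a rapidity gap. The process is controlled by the approach of the scattering amplitude to its unitarity limit, which makes it one of the main tools for studying gluon saturation at RHIC, LHC and EIC. In this paper we ask how many gluons a diffractive event contains. The projectile is an onium of size $r$ and rapidity $Y$. The gap extends from the nucleus at least to the rapidity $Y_0$. The measured gluon has transverse momentum $\b k$ and rapidity $y\ge Y_0$.

The quasi-classical cross section was found in \cite{Kov01,KW}. Li and Tuchin \cite{LT1,LT2} added low-$x$ evolution for $y=Y_0$ and proposed an approximate formula for $y>Y_0$. They evolved the onium linearly and obtained a multiplicity that grows without limit with $Y-y$.

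For a gluon at the edge of the gap, integrated over $\b k$, more is known. Its cross section is the gap distribution, which follows from the Kovchegov--Levin equation \cite{KL}. The asymptotics for small onia were obtained from a branching random walk picture in \cite{MM,LMM}. Mueller \cite{Mue25} recently wrote an evolution equation at fixed gap and argued that its solution is strongly suppressed deep in the saturation region. For gluons inside the diffractive system there is a general operator formalism \cite{HWS,KLW,KLu,IT}. There is also the equation of Levin and Prygarin \cite{LP} for non-diagonal dipole cross sections, which they applied to inclusive production and to the two-Pomeron cutting rules. Multiplicity distributions based on the cutting rules are studied in \cite{CGL}. To our knowledge, neither a bound on the diffractive gluon spectrum nor its high energy limit has been derived.

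We derive both. Let $\sigma_\kappa$ be the cross section for producing a gluon with $\kappa<k<2\kappa$, let $S=1-N$ be the elastic dipole $S$-matrix, and put $\bas=\as N_c/\pi$. Our main result is
\beq\label{result}
\frac{d\sigma_\kappa}{d^2b\,dy}\le C\,\bas\, S(r/2,Y)\,\ln\frac{1}{S(r/2,Y)}
\eeq
for all $r$, $\kappa$ and $0\le Y_0\le y\le Y$, with an absolute constant $C$.

The paper is organized in the following way. In \sect{sec:vertex} and \sect{sec:evolu} we obtain the cross section \eq{main} for arbitrary $y\ge Y_0$. It combines the equations of \cite{LP} and \cite{KL,Mue25}, and we rederive it in a form that displays its positivity. The new results begin in \sect{sec:dipole}, where we prove the two inequalities \eq{order} and \eq{steep} on which the analysis rests. In \sect{sec:single} we estimate the emission from one dipole in the dilute and dense regimes. In \sect{sec:lowx} we include the evolution of the onium and derive the bound \eq{bound}, the soft limit \eq{soft} and the high energy limit \eq{limit}. The consequences are discussed in \sect{sec:summary}.

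%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Diffractive gluon production by a single dipole}\label{sec:vertex}

We use the same approximations as \cite{LT1}: leading logarithms of energy, fixed coupling, and large $N_c$ with factorized averages of color traces. The nucleus is homogeneous, isotropic and color neutral, with a real dipole $S$-matrix. The initial condition is quasi-classical,
\beq\label{init}
S(r,0)=e^{-h_0(r)}\,,\qquad h_0=\frac18\, r^2Q_{s0}^2\,\ln\left(e+\frac{1}{r^2\Lambda^2}\right),
\eeq
with or without the logarithm. We need only two properties of $h_0$: that $1/2\le d\ln h_0/d\ln r^2\le1$, and that $h_0=O(r^{2\gamma})$ at small $r$ for every $\gamma<1$.

The letters $x,z,\zb,w$ denote points of the transverse plane. Let $V_x$ and $\bar V_x$ be the Wilson lines in the amplitude and in the conjugate amplitude, and set $M_{xz}=V_xV_z^\dagger$. Emission of a gluon at $z$ is described by the first order differential operator
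\beq\label{Q}
\b Q^a(z)\,V_x=i\,\b K_x(z)\,\big(M_{xz}t^aM_{zx}-t^a\big)V_x\,,\qquad \b K_x(z)=\frac{z-x}{|z-x|^2}\,.
\eeq
The operator $\bar{\b Q}^a$ acts on $\bar V$ in the same way. For an onium with constituents at $x_0$ and $x_1$, the sum over final states gives the observable $\hat S_D={\rm tr}(M_{x_0x_1}\bar M^\dagger_{x_0x_1})/N_c$. We take the following rules from \cite{HWS,KLW,KLu,IT}.

(i) In a rapidity interval where the final state is not observed, the evolution is generated by
\beq\label{gen}
\frac{\as}{2\pi^2}\int d^2w\,\big[\b Q^a(w)+\bar{\b Q}^a(w)\big]^2\,.
\eeq
Equivalently, $V$ and $\bar V$ obey the same Langevin equation with the same noise.

(ii) In the gap the cross term of \eq{gen} is absent. For coherent scattering, $V$ and $\bar V$ at $Y_0$ are therefore independent copies of the nuclear field.

(iii) The measured gluon corresponds to the insertion, at rapidity $y$, of
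\beq\label{ins}
\frac{\as}{\pi^2}\int\frac{d^2z\,d^2\zb}{(2\pi)^2}\,e^{-i\b k\cdot(z-\zb)}\,\b Q^a(z)\cdot\bar{\b Q}^a(\zb)\,.
\eeq

For color matrices we write $(X|\bar X)=\langle{\rm tr}\,X\bar X^\dagger\rangle/N_c$. At large $N_c$ the Fierz identity gives
\beq\label{fierz}
(Xt^aX'|\bar Xt^a\bar X')=\frac{N_c}{2}\,(X|\bar X)\,(X'|\bar X')\,.
\eeq
Define the three-point function
\beq
D(x;z,\zb)=(M_{xz}|\bar M_{x\zb})\,.
\eeq
It is real, as \eq{Deq} and \eq{Dinit} below show, so it also equals $(M_{zx}|\bar M_{\zb x})$. With $S_{xz}=S(|x-z|,y)$, its special values are
\beq\label{special}
D(x;z,x)=S_{xz}\,,\qquad D(x;z,z)=S_D(|x-z|,y)\,,\qquad S_D=1-2N+N_D\,.
\eeq
Here $N_D$ is the diffractive cross section per unit area for a gap of at least $Y_0$. We usually suppress the argument $Y_0$.

From \eq{Q}, with $T^a(z)=M_{x_0z}t^aM_{zx_1}$,
\beq\label{QM}
\b Q^a(z)\,M_{x_0x_1}=i\sum_{j=0,1}(-1)^j\,\b K_{x_j}(z)\,\big[T^a(z)-T^a(x_j)\big]\,.
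\eeq
Applying \eq{ins} to $\hat S_D$ and using \eq{fierz}, we obtain $(\bas/2\pi)F$, where
\bea\label{F}
F(\b r,\b k)&=&\int\frac{d^2z\,d^2\zb}{(2\pi)^2}\,e^{-i\b k\cdot(z-\zb)}\sum_{j,l=0,1}(-1)^{j+l}\,\b K_{x_j}(z)\cdot\b K_{x_l}(\zb)\nonumber\\
&&\times\big[G(z,\zb)-G(z,x_l)-G(x_j,\zb)+G(x_j,x_l)\big]\,,\\
G(z,\zb)&=&D(x_0;z,\zb)\,D(x_1;z,\zb)\,,\qquad \b r=x_0-x_1\,.\label{G}
\eea

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quantum evolution in the diffractive system}\label{sec:evolu}

\subsection{Evolution between the gap and the gluon}

In this subsection every $\b K$ has the argument $w$. Put $\b L=\b K_x-\b K_z$ and $\bar{\b L}=\b K_x-\b K_{\zb}$. Applying \eq{Q} twice, the $\b Q^2$ term of \eq{gen} acts on $M_{xz}$ as $(\bas/2\pi)\int d^2w$ of
\beq\label{virt}
\b K_x\cdot\b L\,S_{xw}M_{wz}-\b K_z\cdot\b L\,S_{wz}M_{xw}+\b K_x\cdot\b K_z\,S_{xz}-(\b L^2+\b K_x\cdot\b K_z)M_{xz}\,.
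\eeq
The $\bar{\b Q}^2$ term acts likewise on $\bar M_{x\zb}$. By \eq{fierz} and \eq{QM}, the cross term contributes
\bea\label{real}
&&\b L\cdot\bar{\b L}\,S_D(|x-w|)\,D(w;z,\zb)+(\b K_x^2+\b K_z\cdot\b K_{\zb})\,D(x;z,\zb)\\
&&+\Big\{\b L\cdot\b K_{\zb}\,S_{wz}D(x;w,\zb)-\b K_x\cdot\b L\,S_{xw}(M_{wz}|\bar M_{x\zb})-\b K_x\cdot\b K_z\,S_{xz}S_{x\zb}+(z\leftrightarrow\zb)\Big\}\,.\nonumber
\eea
The four-point functions and the products $S_{xz}S_{x\zb}$ cancel in the sum. What remains is
\bea\label{Deq}
\partial_yD(x;z,\zb)&=&\frac{\bas}{2\pi}\int d^2w\,\Big\{\b L\cdot\bar{\b L}\,\big[S_D(|x-w|)D(w;z,\zb)-D(x;z,\zb)\big]\nonumber\\
&&+\,\b L\cdot(\b L-\bar{\b L})\big[S_{zw}D(x;w,\zb)-D(x;z,\zb)\big]\nonumber\\
&&+\,\bar{\b L}\cdot(\bar{\b L}-\b L)\big[S_{\zb w}D(x;z,w)-D(x;z,\zb)\big]\Big\}\,.
\eea
Equations \eq{F} and \eq{Deq} are the $S$-matrix form of the production formula and the evolution equation of \cite{LP}. Inclusive production corresponds to the solution $D=S_{z\zb}$, $S_D=1$, for which \eq{F} reproduces \cite{KT}. For coherent diffraction, rule (ii) gives instead
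\beq\label{Dinit}
D(x;z,\zb)\big|_{y=Y_0}=S_{xz}\,S_{x\zb}\,.
\eeq

At $\zb=x$ and at $\zb=z$, \eq{Deq} reduces to the Balitsky--Kovchegov (BK) equation \cite{BK} for $u=S$ and for $u=S_D$ respectively:
\beq\label{BK}
\partial_yu(r)=\bas\int d\mu\,\big[u(r_1)u(r_2)-u(r)\big]\,,\qquad d\mu=\frac{d^2w}{2\pi}\,\frac{r^2}{r_1^2r_2^2}\,.
\eeq
Here $r_1$ and $r_2$ are the sizes of the daughter dipoles. With $S_D=S^2$ at $Y_0$ this is the Kovchegov--Levin equation.

\subsection{Evolution between the gluon and the onium}

The solution of \eq{BK} with initial value $u$ is $\E\prod_iu(r_i)$, where $\E$ is the average over the dipole cascade \cite{dip}. Under rule (i) the operator $\hat S_D$ itself obeys \eq{BK}. Evolution over the interval $Y-y$ therefore turns it into $\E\prod_i\hat S_D(\b r_i)$.

The two operators in \eq{ins} act either on the same factor of this product or on two different factors. In the second case the Fierz identity joins two traces into one, which costs a relative factor $1/N_c^2$. Hence
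\beq\label{main}
\frac{d\sigma}{d^2b\,d^2k\,dy}=\frac{\bas}{2\pi}\,\mathcal P[F]\,,\qquad
\mathcal P[F]=\E\sum_iF(\b r_i,\b k)\prod_{j\ne i}S_D(r_j,y)\,.
\eeq
As a function of $\b r$ and $Y$, $\mathcal P[F]$ solves \eq{BK} linearized around $S_D$. This is the equation used in \cite{Mue25} for the gap distribution.

As a check, take $y=Y_0$ and write $S_i=S(r_i,Y_0)$. Then \eq{F} and \eq{Dinit} give
\beq\label{edge}
\int d^2k\,F=2\pi\int d\mu\,(S_1S_2-S)^2\,.
\eeq
On the other hand, differentiating $S_D(r,Y)=\E\prod_iS^2(r_i,Y_0)$ with respect to $Y_0$ gives
\beq\label{sumrule}
-\frac{\partial N_D}{\partial Y_0}=\bas\,\mathcal P\Big[\int d\mu\,\big\{S_1^2S_2^2-S^2-2S(S_1S_2-S)\big\}\Big]=\frac{d\sigma}{d^2b\,dy}\Big|_{y=Y_0}\,,
\eeq
as it must.

The formula of \cite{LT1} for $y=Y_0$ is \eq{main} without the product over $j\ne i$. That product is the probability that the spectator dipoles leave the gap empty. It equals one in inclusive production, but here it is required by \eq{sumrule}.

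%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Properties of the dipole amplitudes}\label{sec:dipole}

From now on $c$ and $C$ denote positive absolute constants whose values may change from line to line. We write $\Delta=1-S_D$ and $\tau=\ln r^2$.

\subsection{Comparison with inclusive production}

Let $\Pi=\prod_iS(r_i,Y_0)$ for a cascade of length $y-Y_0$. Then $S=\E\,\Pi$ and $S_D=\E\,\Pi^2$. Since $0\le\Pi\le1$,
\beq\label{SSD}
S^2\le S_D\le S\,,\qquad 1-S^2\le2\Delta\,.
\eeq

Fix the noise of rule (i) in the interval $(Y_0,y)$, and let $m_{xz}$ be the average of $M_{xz}$ over the field at $Y_0$. At fixed noise, $V$ and $\bar V$ are independent and equally distributed. Therefore $D(x;z,\zb)=(m_{xz}|m_{x\zb})$. Unitarity of $V_x$ gives $(M_{xz}|M_{x\zb})=S_{z\zb}$, and so
\beq
S_{z\zb}-D(x;z,\zb)=(M_{xz}-m_{xz}\,|\,M_{x\zb}-m_{x\zb})\,.
\eeq
Thus both $D$ and $S-D$ are positive semidefinite kernels in $(z,\zb)$. A pointwise product of such kernels is again positive semidefinite. With $D_j=D(x_j;z,\zb)$ we have $S^2-D_0D_1=S(S-D_1)+(S-D_0)D_1$, whence
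\beq\label{order}
0\preceq G(z,\zb)\preceq S^2_{z\zb}
\eeq
in the sense of quadratic forms.

The left inequality allows us to write $G(z,\zb)$ as the scalar product of vectors $T(z)$ and $T(\zb)$ in a Hilbert space. Then
\beq\label{A}
F=\Big\|\int\frac{d^2z}{2\pi}\,e^{-i\b k\cdot z}\,\b A(z)\Big\|^2,\qquad
\b A(z)=\sum_{j=0,1}(-1)^j\,\b K_{x_j}(z)\big[T(z)-T(x_j)\big]\,.
\eeq
From \eq{special}, \eq{SSD} and \eq{order},
\beq\label{T}
\|T(z)\|^2=S_D(|z-x_0|)\,S_D(|z-x_1|)\,,\qquad \|T(z)-T(z')\|^2\le4\Delta(|z-z'|)\,.
\eeq

The right inequality says that $F$ does not exceed its inclusive value. By Bochner's theorem, $S^2_{z\zb}=\int f(d\b q)\,e^{i\b q\cdot(z-\zb)}$ with an isotropic probability measure $f$. Substituting $e^{i\b q\cdot z}$ for $T(z)$ in \eq{A} and averaging over $\b q$, we get
\beq\label{incl}
F(\b r,\b k)\le\int f(d\b q)\,\frac{q^2}{k^2\,|\b k-\b q|^2}\,\big|1-e^{i(\b k-\b q)\cdot\b r}\big|^2\,.
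\eeq

\subsection{Width of the saturation front}\label{sec:width}

To obtain constants that do not depend on rapidity, we must exclude a progressive flattening of the solution of \eq{BK}. A property of this kind was proved by Bramson and Zeitouni \cite{BZ} for a family of discrete recursions, using a Lyapunov function. For the dipole kernel we give a direct argument.

In this subsection $S=1-N$ is any solution of \eq{BK}. Define
\beq
p=-\frac{\partial S}{\partial\tau}\,,\qquad \phi(N)=(1-N)\min(N,\tfrac12)\,.
\eeq
We show that {\it for every sufficiently small $a>0$ the evolution preserves the inequalities}
\beq\label{steep}
a\,\phi(N)\le p\le S\ln(1/S)\qquad\mbox{for all }r\,.
\eeq
The constants $c$ and $C$ in the proof do not depend on $a$.

We first record two consequences of \eq{steep}. Since $S\ln(1/S)\le N$, the upper inequality integrates to
\beq\label{harnack}
S(\lambda r)\ge S(r)^{\lambda^2}\,,\qquad N(\lambda r)\le\lambda^2N(r)\qquad(\lambda\ge1)\,.
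\eeq
If $S(r)\ge1/16$, the lower inequality gives $p\ge aN/32$ at all smaller sizes. In that case
\beq\label{power}
N(\epsilon r)\le\epsilon^{a/16}N(r)\quad(\epsilon\le1)\,,\qquad \int_{\rho<r}\frac{d\rho^2}{\rho^2}\,N(\rho)\le\frac{32}{a}\,N(r)\,.
\eeq

\subsubsection{One step of evolution}

Restrict $d\mu$ to $r_1,r_2\ge\epsilon r$, where $\epsilon^{a/16}\le1/8$. Its total mass $|\mu|$ is then finite and independent of $r$. Consider a step of length $\delta\le1/|\mu|$ in $\bas y$:
\beq\label{step}
S^+=(1-\delta|\mu|)\,S+\delta\!\int\! d\mu\,S_1S_2\,,\qquad
p^+=(1-\delta|\mu|)\,p+\delta\!\int\! d\mu\,(p_1S_2+p_2S_1)\,.
\eeq
The second formula follows from the scale invariance of $d\mu$. Iterating, and letting $\delta\to0$ and then $\epsilon\to0$, reproduces the dipole cascade. In integrated form, \eq{steep} relates the values of $S$ at two sizes, so it survives these limits. It is therefore enough to treat one step.

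The upper inequality is immediate, because $p_1S_2+p_2S_1\le S_1S_2\ln(1/S_1S_2)$ and the function $u\ln(1/u)$ is concave.

For the lower one, put $\omega=p-a\phi(N)\ge0$. The function $\phi$ is concave, so $\phi(N^+)\le\phi(N)+\phi'(N)(N^+-N)$, where we take $\phi'(1/2)=-1/2$. This gives
\bea
p^+-a\phi(N^+)&\ge&(1-\delta|\mu|)\,\omega+\delta\int d\mu\,I\,,\\
I&=&p_1S_2+p_2S_1-a\phi(N)-a\phi'(N)(S-S_1S_2)\,.
\eea
We must show that $\int d\mu\,I\ge0$. By symmetry we may take $r_1\le r_2$, and then $r_2\ge r/2$. Call region 1 the set $r_1\le r/2$, and region 2 the rest.

Since $|r_2-r|\le r_1$, \eq{harnack} implies
\beq\label{lip}
|N_2-N|\le C\,N\,r_1/r\qquad\mbox{for }r_2\le 3r/2\,.
\eeq
In region 1, $d\mu=(r^2/r_2^2)\,d\tau_1d\theta/4\pi$ with $r/2\le r_2\le3r/2$. Suppose that $S\ge1/16$. Then $S_1,S_2\ge2^{-9}$ in this region. Also $N(\epsilon r)\le N/8$ and $N(r/2)\ge N/4$, so that
\beq\label{gain}
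\int_1d\mu\,(N-N_1)\,p_1\ge c\int_{N/8}^{N/4}dN_1\,(N-N_1)\ge cN^2\,.
\eeq

\subsubsection{The case $N\ge1/2$}

Here
\beq
I=p_1S_2+p_2S_1-\frac a2\,S_1S_2\ge p_1S_2-a\,(\tfrac12-N_2)_+\,.
\eeq
If $S<1/16$, then $S_2\le S^{1/4}<1/2$ and the negative term vanishes. If $S\ge1/16$, the negative term is present only for $r_2<r$, where by \eq{lip} it is at most $Ca\,r_1/r$ in magnitude. Its integral is at most $Ca$, while by \eq{gain} the first term contributes at least $c$. The sum is positive for small $a$.

\subsubsection{The case $N<1/2$}

Now $\phi(N)=NS$ and $\phi'(N)=1-2N$, while $\phi(N_i)=N_iS_i-S_i(N_i-\frac12)_+$. Substitution gives the identity
\bea\label{Iid}
\frac Ia&=&\frac{\omega_1S_2+\omega_2S_1}{a}+B-S_1S_2\sum_{i=1,2}(N_i-\tfrac12)_+\,,\\
B&=&S_1S_2N_1N_2-(S_1S_2-S)^2\,.\nonumber
\eea

Consider region 1. At $S_2=S$ we have $B=SN_1(N-N_1)$. Since $|\partial B/\partial N_2|\le CN$, restoring $S_2$ changes $B$ by at most $CN^2r_1/r$. The last term of \eq{Iid} obeys the same estimate: it requires $N_2>1/2$, hence $N>2/9$, and it is at most $N_2-N$. Using $p_1\le\omega_1+aN_1$, we find
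\beq
\frac Ia\ge c\Big[\frac{\omega_1}{a}+N_1(N-N_1)\Big]-CN^2\frac{r_1}{r}\ge\frac ca\,(N-N_1)\,p_1-CN^2\frac{r_1}{r}\,.
\eeq
By \eq{gain},
\beq\label{reg1}
\int_1d\mu\,\frac Ia\ge\Big(\frac ca-C\Big)N^2\,.
\eeq

In region 2, \eq{Iid} gives $I/a\ge\omega_2S_1/a-C\max(N,N_2)^2$. The part with $r_2\le r$ has finite measure and contributes at least $-CN^2$.

For $r_2>r$ use the variable $\eta=\ln(r_2^2/r^2)$, so that $d\mu=(r^2/r_1^2)\,d\eta\,d\theta/4\pi$ with $\theta$ the angle between $\b r$ and $\b r_2$. Here $r_2/3\le r_1\le r_2$, and all angles $\pi/6<|\theta|<\pi/3$ are allowed. The density of $\eta$ therefore lies between $ce^{-\eta}$ and $Ce^{-\eta}$. Let $n(\eta)=\min(N_2,1/2)$, and let $\eta_*$ be the point where $N_2=1/2$. For $\eta<\eta_*$ we have $S_1\ge1/2$. This part thus contributes at least
\beq
\frac ca\,U-C\,W\,,\qquad U=\int_0^{\eta_*}d\eta\,e^{-\eta}\omega_2\,,\qquad W=\int_0^\infty d\eta\,e^{-\eta}n^2\,.
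\eeq
Now $dn/d\eta\le an+\omega_2$ below $\eta_*$, and $dn/d\eta=0$ above it. Integration by parts gives $W\le N^2+2aW+U$, so $W\le2N^2+2U$ for $a\le1/4$. For small $a$ the terms with $U$ have a nonnegative sum, and region 2 contributes at least $-CN^2$. Together with \eq{reg1} this proves $\int d\mu\,I\ge0$, and hence the invariance of \eq{steep}.

We fix such an $a\le1/2$ once and for all, and absorb it in $C$ from now on. The initial condition \eq{init} satisfies \eq{steep}. The substitution $S\to S^2$ at $Y_0$ preserves \eq{steep}: it doubles $p/S$ and $\ln(1/S)$, and it at most doubles $N$. Consequently \eq{steep}--\eq{power} hold for both $S$ and $S_D$, at all $y$ and $Y_0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gluon yield of a single dipole}\label{sec:single}

Define
\beq
\Phi(r)=\int_{\kappa<k<2\kappa}d^2k\,F(\b r,\b k)\,,\qquad s=S_D(r/2,y)\,.
\eeq
In this section we show that, for all $r$, $\kappa$, $y$ and $Y_0$,
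\beq\label{one}
\Phi(r)\le C\,s\ln(1/s)\,.
\eeq

\subsection{Dilute regime $s\ge1/2$}

From \eq{incl},
\beq
\Phi\le\int f(d\b q)\int_{\kappa<k<2\kappa}\frac{d^2k}{k^2}\,q^2\min\Big(r^2,\frac{4}{|\b k-\b q|^2}\Big)\,.
\eeq
If $q$ lies outside $(\kappa/2,4\kappa)$, then $|\b k-\b q|\ge q/2$ and the inner integral is at most $C\min(q^2r^2,1)$. The same estimate holds for $q$ inside this interval if $\kappa r\le1$. In the remaining case $qr>1/2$, $q/k\le4$ and $|\b k-\b q|\le6\kappa$, so the inner integral is at most $C(1+\ln\kappa^2r^2)$. Altogether,
\beq\label{d1}
\Phi\le C\int f(d\b q)\min(q^2r^2,1)+C\,f(q>\kappa/2)\,(\ln\kappa^2r^2)_+\,.
\eeq
By isotropy and \eq{SSD},
\beq
c\int f(d\b q)\min(q^2\rho^2,1)\le\int f(d\b q)\,[1-J_0(q\rho)]=1-S^2(\rho)\le2\Delta(\rho)\,.
\eeq
In particular $f(q>\kappa/2)\le C\Delta(\rho)$ for every $\rho\ge1/\kappa$. Thus \eq{d1} becomes
\beq
\Phi\le C\Delta(r)+C\int_{\rho<r}\frac{d\rho^2}{\rho^2}\,\Delta(\rho)\le C\Delta(r)\,.
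\eeq
The last step is \eq{power}, which applies because $S_D(r)\ge s^4\ge1/16$. Finally $\Delta(r)\le4(1-s)\le8s\ln(1/s)$, which proves \eq{one} in this regime.

\subsection{Dense regime $s<1/2$}

For a large dipole the inclusive yield grows with $\ln r$, so \eq{incl} is too weak and we return to \eq{A}. Every point $z$ is at least $r/2$ away from one end of the dipole. By \eq{T},
\beq\label{T2}
\|T(z)\|^2\le s\,,\qquad\|T(z)-T(x_j)\|^2\le4\min\big[\Delta(|z-x_j|),\,s\big]\,.
\eeq
Let $\theta_j(z)$ equal one for $|z-x_j|>r/2$ and zero otherwise. We separate the long range part of the amplitude:
\beq
\b A=\b A_\infty+\b R\,,\qquad\b A_\infty=-\theta_0\,\b K_{x_0}T(x_0)+\theta_1\,\b K_{x_1}T(x_1)\,.
\eeq
Its Fourier transform is explicit,
\beq\label{Ainf}
\int\frac{d^2z}{2\pi}\,e^{-i\b k\cdot z}\b A_\infty=\frac{i\b k}{k^2}\,J_0(kr/2)\big[e^{-i\b k\cdot x_0}T(x_0)-e^{-i\b k\cdot x_1}T(x_1)\big]\,.
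\eeq
The squared norm of \eq{Ainf} is at most $4s/k^2$, which integrates to at most $Cs$ over the octave.

Outside both discs $|z-x_j|\le r/2$, the remainder is $\b R=(\b K_{x_0}-\b K_{x_1})T(z)$. In the disc around $x_0$ it is $\b K_{x_0}[T(z)-T(x_0)]-\b K_{x_1}T(z)$, and similarly around $x_1$. Hence, for any $r$,
\beq\label{R}
\int d^2z\,\|\b R\|^2\le Cs+C\int_{\rho<r/2}\frac{d\rho^2}{\rho^2}\,\min\big[\Delta(\rho),s\big]\,.
\eeq
By \eq{steep}, $d\rho^2/\rho^2\le2\,d\Delta/[a\Delta(1-\Delta)]$. For $s<1/2$ the last integral is therefore at most
\beq
\frac2a\int_0^{1-s}d\Delta\,\frac{\min(\Delta,s)}{\Delta(1-\Delta)}\le\frac4a\,\big[s+s\ln(1/s)\big]\,.
\eeq
Parseval's identity completes the proof of \eq{one}.

\subsection{Gluon at the edge of the gap}\label{sec:edge}

At $y=Y_0$ the estimate \eq{one} holds even when $F$ is integrated over all $\b k$.

In the dense regime this follows from $T(x_0)=T(x_1)$, which makes $\b A_\infty$ square integrable, with squared norm at most $Cs$.

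In the dilute regime we use \eq{edge} and the two regions of \sect{sec:width}, now with $\epsilon=0$. In region 1, $|S_1S_2-S|\le N_1+CNr_1/r$, and by \eq{power} the contribution is at most $CN$. In region 2, $|S_1S_2-S|\le2\max(N,N_2)$, and by \eq{harnack} the contribution is at most
\beq
CN^2+C\int_0^\infty d\eta\,e^{-\eta}\min(1,N^2e^{2\eta})\le CN\,.
\eeq
Since $N\le\Delta$, the conclusion follows as before.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gluon yield including evolution in the onium}\label{sec:lowx}

\subsection{Bound at arbitrary energy}

Put $s_j=S_D(r_j/2,y)$ and $\Pi=\prod_js_j$. Since $S_D$ decreases with size, $S_D(r_j,y)\le s_j$. Then \eq{one} gives
\beq
\mathcal P[\Phi]\le C\,\E\sum_is_i\ln\frac1{s_i}\prod_{j\ne i}s_j=C\,\E\Big[\Pi\ln\frac1\Pi\Big]\,.
\eeq
The cascade is scale invariant, so $\E\,\Pi=S_D(r/2,Y)$. By the concavity of $u\ln(1/u)$,
\beq\label{bound}
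\frac{d\sigma_\kappa}{d^2b\,dy}\le C\,\bas\,S_D(r/2,Y)\,\ln\frac{1}{S_D(r/2,Y)}\,.
\eeq
According to \eq{SSD}, $S_D\ln(1/S_D)\le2S\ln(1/S)$. This proves \eq{result}. At $y=Y_0$ the same bound holds for the cross section integrated over all $\b k$, by \sect{sec:edge}.

For later use we note that $\Phi(r)\le C(1-s)\le C\Delta(r)$. Therefore, in every configuration of the cascade,
\beq\label{Theta}
\Theta\equiv\sum_i\Phi(r_i)\prod_{j\ne i}S_D(r_j,y)\le C\Big[1-\prod_jS_D(r_j,y)\Big]\le C\,.
\eeq
The middle step holds because $\sum_i\Delta_i\prod_{j\ne i}(1-\Delta_j)$ is the probability that exactly one of a set of independent events occurs.

\subsection{Soft gluons}

The remainder $\b R$ is square integrable, so its contribution to $\Phi$ vanishes as $\kappa\to0$. From \eq{special} and \eq{G}, $\|T(x_0)-T(x_1)\|^2=2(S_D-S^2)$. Thus \eq{Ainf} gives $\Phi\to4\pi\ln2\,(S_D-S^2)$. By \eq{Theta} the limit can be taken inside $\mathcal P$. An octave has length $\ln4$ in $\ln k^2$, so the yield per unit $\ln k^2$ tends to
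\beq\label{soft}
\lim_{\kappa\to0}\frac{1}{\ln4}\,\frac{d\sigma_\kappa}{d^2b\,dy}=\bas\,\nu\,,\qquad\nu=\mathcal P\big[S_D-S^2\big]\,.
\eeq

The coefficient $\nu$ can be bounded on both sides. By \eq{SSD}, $S_D-S^2\le S_D(1-S_D)\le S_D\ln(1/S_D)$, and the concavity argument applies again. In the other direction, replacing the factors one at a time shows that
\beq
\prod_iS_D(r_i)-\prod_iS^2(r_i)\le\sum_i\big[S_D(r_i)-S^2(r_i)\big]\prod_{j\ne i}S_D(r_j)\,.
\eeq
Averaging over the cascade and restoring the gap argument, we obtain
\beq\label{nu}
N_D(r,Y;Y_0)-N_D(r,Y;y)\le\nu\le S_D(r,Y)\ln\frac1{S_D(r,Y)}\le\frac1e\,.
\eeq
The left side is the cross section per unit area for the gap to end between $Y_0$ and $y$. It is positive for every $y>Y_0$, by \eq{sumrule}.

\subsection{High energy limit}

We now let $t=\bas(Y-y)\to\infty$ at fixed $\kappa$, $y$ and $Y_0$. The moments of the cascade are \cite{dip}
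\beq\label{moments}
\E\sum_i(r_i/r)^{2\gamma}=e^{\chi(\gamma)t}\,,\qquad\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)\,,\qquad0<\gamma<1\,.
\eeq
Let $\gamma_c\approx0.63$ solve $\chi=\gamma\chi'$. We keep fixed the usual scaling variable \cite{MP}
\beq
\xi=(rQ_{s0})^{2\gamma_c}\,e^{\chi(\gamma_c)t}\,t^{-3/2}\,.
\eeq
At integer $t$, the numbers $v_i=\chi(\gamma_c)t-\gamma_c\ln(r_i^2/r^2)$ form a branching random walk that never dies out.

We use the following result of Madaule (Theorem 1.1 and Proposition 2.1 of \cite{Mad}), which allows infinitely many offspring. Suppose that the first generation is non-lattice, has more than one member on average, and satisfies
\beq\label{cond}
\E\sum e^{-v}=1\,,\quad\E\sum ve^{-v}=0\,,\quad\E\sum v^2e^{-v}<\infty\,,\quad\E\big[X\ln_+^2X+\tilde X\ln_+\tilde X\big]<\infty\,,
\eeq
where $X=\sum e^{-v}$ and $\tilde X=\sum v_+e^{-v}$. Let $Z$ be the limit of $\sum_iv_ie^{-v_i}$, which is finite and positive almost surely. Then the points $v_i-\frac32\ln t$ converge in law to a Poisson process of intensity $\lambda Ze^x dx$, each point of which is replaced by an independent copy of a fixed random cluster. Here $\lambda>0$ is a constant. Moreover, for every $\beta>1$ the sums $t^{3\beta/2}\sum_ie^{-\beta v_i}$ are bounded in probability, uniformly in $t$.

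The dipole sizes have a continuous distribution, and the first three conditions in \eq{cond} follow from \eq{moments}. For the last one it suffices that $\sum_ir_i^{2\gamma}$ has a finite moment of some order $m>1$, for $\gamma$ near $\gamma_c$. Now $e^{-\chi(\gamma)t}\sum_i(r_i/r)^{2\gamma}$ is a purely discontinuous martingale. By Burkholder's inequality, for $1<m\le2$ its centered $m$-th moment is bounded by a constant times the expected sum of the $m$-th powers of its jumps. That sum equals
\beq
\int_0^tdt'\,e^{[\chi(m\gamma)-m\chi(\gamma)]t'}\int d\mu\,\Big|\frac{r_1^{2\gamma}+r_2^{2\gamma}}{r^{2\gamma}}-1\Big|^m\,,
\eeq
which is finite for $m\gamma<1$. Hence the theorem applies.

In our variables it makes two statements. First, the points $-2\gamma_c\ln(r_iQ_{s0})=v_i-\frac32\ln t-\ln\xi$ converge to a Poisson cluster process of intensity $\lambda\xi Ze^xdx$. Second, $\sum_ir_i^{2\gamma}$ is bounded in probability for every $\gamma>\gamma_c$.

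The second statement allows us to discard very large and very small dipoles. Dipoles larger than a high cutoff are absent with probability close to one. For small ones, \eq{init}, \eq{SSD} and \eq{moments} give $\Phi(\rho)\le C\Delta(\rho)=O(\rho^{2\gamma'})$ for any $\gamma'<1$. Choose $\gamma_c<\gamma<\gamma'$. Then the sums of $\Phi$ and of $\Delta$ over dipoles smaller than $\rho_0$ are $O(\rho_0^{2(\gamma'-\gamma)}\sum_ir_i^{2\gamma})$. They vanish in probability as $\rho_0\to0$, uniformly in $t$.

Since $\Phi$ and $S_D$ are continuous, $\Theta$ and $\prod_jS_D(r_j,y)$ therefore converge in law to their values on the limiting process. Both are bounded, the first by \eq{Theta}, so their averages converge as well.

Let $\E_x$ be the average over one cluster placed at $x$, and define
\beq\label{cs}
c_D=\lambda\int dx\,e^x\,\E_x\Big[1-\prod_jS_D(r_j,y)\Big]\,,\qquad c_\Phi=\lambda\int dx\,e^x\,\E_x\,\Theta\,.
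\eeq
At fixed $Z$, the Poisson averages of $\prod_jS_D$ and of $\Theta$ are $e^{-c_D\xi Z}$ and $c_\Phi\,\xi Z\,e^{-c_D\xi Z}$. The estimates above show that the limiting product is positive almost surely, so $0<c_D<\infty$. By \eq{Theta}, $c_\Phi\le Cc_D$. Setting $\zeta=c_D\xi$ and $\Psi(\zeta)=\E\,e^{-\zeta Z}$, we arrive at
\beq\label{limit}
S_D(r,Y)\to\Psi(\zeta)\,,\qquad\frac{d\sigma_\kappa}{d^2b\,dy}\to\bas\,g(\kappa,y,Y_0)\,\big[-\zeta\Psi'(\zeta)\big]\,,\qquad g=\frac{c_\Phi}{2\pi c_D}\le C\,.
\eeq
The argument works along $t=n\delta$ for any step $\delta>0$. A continuous function that converges along all such sequences converges as $t\to\infty$ \cite{Kin}, so \eq{limit} holds for continuous $t$.

The function $\Psi$ depends only on the dipole kernel. By \eq{cs}, $g$ is strictly positive unless $\Phi$ vanishes for every dipole size. In particular it is positive for $y>Y_0$ and small $\kappa$. At $y=Y_0$, \eq{limit} also holds for the $\b k$-integrated cross section, with $g>0$ by \eq{edge}. The maximum of the yield over $r$ therefore does not decrease to zero with energy, and in this respect \eq{bound} cannot be improved.

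%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion and summary}\label{sec:summary}

We have bounded the gluon yield in coherent diffraction at all rapidities and transverse momenta, and found its high energy limit. The dependence on the onium size has three regimes, set by the saturation scale $Q_s(Y)$ at the {\it total} rapidity.

For $r\ll1/Q_s(Y)$ the bound \eq{result} is proportional to $N(r/2,Y)$, in agreement with color transparency. For $r\sim1/Q_s(Y)$ the yield is of order $\bas$ and obeys the scaling law \eq{limit}. For $r\gg1/Q_s(Y)$ it vanishes together with $S(r/2,Y)$, which according to \cite{LevT} falls as a Gaussian in $\ln(rQ_s)$.

The growth $\exp\{2\sqrt{2\bas(Y-y)\ln(rQ_s)}\}$ found in \cite{LT1} for a large onium is thus removed once the spectator dipoles are required to respect the gap. The suppression described in \cite{Mue25} for the gluon at the edge of the gap extends to every gluon in the diffractive system.

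The same estimate controls the total multiplicity. There are $O(Y)$ octaves between a hadronic scale and the kinematic limit, so the number of gluons per unit area is at most of order $\bas Y^2$. When $N(r,Y)\ge1/2$ we have $N_D\ge N^2\ge1/4$, and these bounds also hold per diffractive event.

Equations \eq{soft} and \eq{nu} show that the spectrum changes its character as soon as $y>Y_0$. The softer gluons between $Y_0$ and $y$ carry color, so the faster partons need not form a singlet, and they radiate as $dk^2/k^2$. This term is absent from the approximate formula for $y>Y_0$ in \cite{LT1}.

For deep inelastic scattering the onium result is integrated over $\ln r^2$ with the weight $\pi r^2$ times the squared photon wave function, integrated over the quark momentum fraction. This weight is bounded, and it tends to $\alpha_{em}N_c\sum_fe_f^2/3\pi$ as $r\to0$. From \eq{steep},
\beq
\int d\ln r^2\,S_D\ln\frac1{S_D}\le\frac2a\int_0^1\frac{d\Delta}{\Delta}\,\ln\frac1{1-\Delta}=\frac{\pi^2}{3a}\,.
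\eeq
The photon-induced yield is therefore bounded uniformly in energy and virtuality. By \eq{steep}, the right side of \eq{bound} also decays exponentially in $|\ln\zeta|$, uniformly in $Y$. We may thus integrate \eq{limit}. Since $\Psi(0)=1$, $\Psi(\infty)=0$ and $d\ln\zeta=\gamma_c\,d\ln r^2$,
\beq
\lim_{Y\to\infty}\frac{d\sigma_\kappa^{\gamma^*A}}{d^2b\,dy}=\frac{\alpha_{em}N_c}{3\pi}\sum_fe_f^2\;\frac{\bas}{\gamma_c}\,g(\kappa,y,Y_0)
\eeq
for every fixed virtuality. High mass diffraction of the photon therefore persists in the black disc limit. It comes from pairs of size $r\sim1/Q_s(Y)$, and its gluon spectrum depends neither on the energy nor on the virtuality.

All these statements hold within the approximations of \sect{sec:vertex}. Running coupling, Pomeron loops and the edge of the nucleus are not included, and the limit $\kappa\to0$ refers to the leading logarithmic formula. We have not optimized the constant $C$, and we have no closed expression for $g$. Predictions at EIC and LHC energies will require a numerical solution of \eq{Deq} and \eq{main}, for which \eq{sumrule} and \eq{nu} provide parameter-free checks.

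%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\bibitem{Kov01} Y.~V.~Kovchegov, Phys.\ Rev.\ D {\bf 64}, 114016 (2001), hep-ph/0107256.
\bibitem{KW} A.~Kovner and U.~A.~Wiedemann, Phys.\ Rev.\ D {\bf 64}, 114002 (2001).
\bibitem{LT1} Y.~Li and K.~Tuchin, {\it Gluon multiplicity in coherent diffraction of onium on a heavy nucleus}, arXiv:0802.2954.
\bibitem{LT2} Y.~Li and K.~Tuchin, arXiv:0803.1608; arXiv:0806.2087.
\bibitem{KL} Y.~V.~Kovchegov and E.~Levin, Nucl.\ Phys.\ B {\bf 577}, 221 (2000), hep-ph/9911523.
\bibitem{MM} A.~H.~Mueller and S.~Munier, arXiv:1805.02847.
\bibitem{LMM} A.~D.~Le, A.~H.~Mueller and S.~Munier, {\it Analytical asymptotics for hard diffraction}, arXiv:2103.10088.
\bibitem{Mue25} A.~H.~Mueller, {\it Limits on the diffractive mass in strong coherent $\gamma^*$-nucleus scattering}, arXiv:2512.07630.
\bibitem{HWS} M.~Hentschinski, H.~Weigert and A.~Sch\"afer, Phys.\ Rev.\ D {\bf 73}, 051501 (2006).
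\bibitem{KLW} A.~Kovner, M.~Lublinsky and H.~Weigert, hep-ph/0608258.
\bibitem{KLu} A.~Kovner and M.~Lublinsky, hep-ph/0609227.
\bibitem{IT} E.~Iancu and D.~N.~Triantafyllopoulos, arXiv:1307.1559.
\bibitem{LP} E.~Levin and A.~Prygarin, {\it Inclusive gluon production in the dipole approach: AGK cutting rules}, arXiv:0804.4747.
\bibitem{CGL} C.~Contreras, J.~Garrido and E.~Levin, arXiv:2603.21775.
\bibitem{KT} Y.~V.~Kovchegov and K.~Tuchin, Phys.\ Rev.\ D {\bf 65}, 074026 (2002), hep-ph/0111362.
\bibitem{BK} I.~Balitsky, Nucl.\ Phys.\ B {\bf 463}, 99 (1996); Y.~V.~Kovchegov, Phys.\ Rev.\ D {\bf 60}, 034008 (1999).
\bibitem{dip} A.~H.~Mueller, Nucl.\ Phys.\ B {\bf 415}, 373 (1994).
\bibitem{BZ} M.~Bramson and O.~Zeitouni, Ann.\ Probab.\ {\bf 37}, 615 (2009).
\bibitem{MP} A.~H.~Mueller and D.~N.~Triantafyllopoulos, Nucl.\ Phys.\ B {\bf 640}, 331 (2002); S.~Munier and R.~Peschanski, Phys.\ Rev.\ Lett.\ {\bf 91}, 232001 (2003).
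\bibitem{Mad} T.~Madaule, {\it Convergence in law for the branching random walk seen from its tip}, J.\ Theor.\ Probab.\ {\bf 30}, 27 (2017), arXiv:1107.2543.
\bibitem{Kin} J.~F.~C.~Kingman, Proc.\ London Math.\ Soc.\ (3) {\bf 13}, 593 (1963).
\bibitem{LevT} E.~Levin and K.~Tuchin, Nucl.\ Phys.\ B {\bf 573}, 833 (2000).
\end{thebibliography}

\end{document}
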